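\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Benchmark}{Theorem}
\numberwithin{equation}{section}
\title{Sharp Efficiency Bounds for Bargaining with\\ Commitment and an Endogenous Status Quo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} Two players repeatedly divide a surplus. Each can pay $c$ to commit to a demand, and the last agreed division serves as the default. Pei (2025) showed that fair division is attainable in asymptotically renegotiation proof Markov equilibria when $c\to0$ and the discount factor $\delta\to1$. We show that, from any unequal initial division, this is possible if and only if $c/\delta\to0$, so patience is not needed. Efficiency alone is attainable if and only if $c(1-\delta)/\delta\to0$, so patient players do not need cheap commitment. We determine the smallest equilibrium welfare loss up to constant factors in all these limits. In Pei's limit, we also find its exact leading term when utility is differentiable at the equal split.

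\section{Introduction}\label{sec1}
When today's agreement is tomorrow's default, a concession has lasting consequences. A negotiator then has a reason to tie his hands in order to win a favorable precedent, and his counterpart has a reason to do the same in self-defense. Both may spend resources on commitments, and both risk a breakdown. How much of the surplus must be lost?

Pei (2025) introduced a model of this situation. In every period, each of two risk-averse players either stays flexible or pays a cost $c$ to commit to a demand. Incompatible demands destroy that period's surplus, and two flexible players repeat the last agreed division. Pei constructed Markov Perfect equilibria that approach the first best, with stage payoffs and continuation values that approach the Pareto frontier at every status quo. His theorem takes two limits together, $\delta\to1$ and $c\to0$, and it requires both initial shares to be positive.

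We characterize the parameters under which such conclusions hold. Let $\rho=(1-\delta)/\delta$ be the interest rate. From any unequal initial status quo, including one in which a player has everything, the smallest welfare loss in a Markov Perfect equilibrium is of order
\[
c\rho+\min\{c,\rho\}
\]
whenever this quantity is small. Otherwise, the loss is bounded away from zero. Thus either of Pei's two limits is enough for efficiency. Efficiency and renegotiation proofness are jointly attainable if and only if $c/\delta\to0$. In particular, Pei's conclusion holds at every fixed discount factor, however low. When $c$ and $\rho$ both vanish and utility is differentiable at $1/2$, we also compute the leading term of the smallest loss.

Two mechanisms lie behind these results. When commitment is cheap, players guard the equal split by randomly committing to it, as in Pei's construction. We extend this mechanism to all discount factors and all initial shares. When players are patient, a different mechanism works at any fixed cost. Nobody commits near the equal split, and a player who seizes a large share meets a counter-demand in the next period that cancels his gain. This equilibrium is in pure strategies and never produces a conflict.

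The lower bounds apply to all Markov Perfect equilibria, symmetric or not. The main observation is that the initially favored player can always try to restore the initial status quo. Either that status quo is made unattractive to him, which wastes surplus of order $\rho$, or commitments are made often enough to deter him, which wastes surplus of order $c$.

\paragraph{Related Literature:} The model and the notions of asymptotic efficiency and renegotiation proofness are due to Pei (2025), whose theorem is the closest earlier result that we know of. Our Lemma \ref{Lmix} builds on his Lemma 2 and his Appendix A, and our Lemma \ref{Linc}(a) extends his Lemma 1. The treatment of commitment goes back to Schelling (1960), Crawford (1982), and Ellingsen and Miettinen (2008). Dutta (2024) studies renegotiation proofness in a model where commitment comes from the cost of conceding.

Absorbing sets of allocations, like the one in our pure-strategy equilibrium, are familiar from legislative bargaining with an endogenous status quo: see Bowen and Zahran (2012), Anesi and Seidmann (2015), and Anesi and Duggan (2018). Those models have proposals and votes rather than costly simultaneous demands. The indifference conditions that link successive counter-demands in our equilibrium are in the spirit of Rubinstein (1982).

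\section{Model}\label{sec2}
Players $1$ and $2$ divide one unit of a perishable good in each period $t=0,1,\dots$. They maximize discounted average payoffs with discount factor $\delta\in(0,1)$. A share $x$ gives utility $u(x)$, where $u$ is continuous, strictly increasing, and strictly concave, with $u(0)=0$ and $u(1)=1$.\footnote{Continuity is automatic except at $0$. Lemma \ref{Lmix} with $\beta=1$, which already implies Pei's theorem, does not use continuity at $0$.} The Pareto frontier is $\mathcal U=\{(u(x),u(1-x)):x\in[0,1]\}$. Distances between payoff vectors are in the maximum norm.

Each period begins with a \emph{status quo} $(x,1-x)$. The initial one is $(\alpha_0,1-\alpha_0)$, with $\alpha_0\in[0,1]$. Simultaneously, each player either stays \emph{flexible} (action $f$) or pays $c>0$ to \emph{commit} to a demand in $[1/2,1]$. We call demands above $1/2$ \emph{aggressive}.
\begin{itemize}
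\item If neither player commits, the status quo is implemented.
\item If exactly one commits, he receives his demand and his opponent receives the remainder.
\item If both demand $1/2$, the good is split equally.
\item If both commit and some demand is aggressive, there is a \emph{conflict} and the good is lost.
\end{itemize}
The implemented division becomes the next status quo. A conflict leaves the status quo unchanged.

A Markov strategy is a Borel map from a player's status quo share to his mixed actions. A \emph{Markov Perfect equilibrium} (MPE) is a pair of Markov strategies that are mutual best replies from every status quo. It is \emph{symmetric} if the two maps coincide. We write $V_i(x)$ for player $i$'s continuation value when his own share is $x$. Staying flexible guarantees zero, so $0\le V_i\le1$ in any MPE. Throughout,
\[
h=u(1/2)\in(1/2,1),\qquad k=(1-\delta)c,\qquad \rho=\frac{1-\delta}{\delta}.
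\]
The first-best sum of payoffs is $2h$. The \emph{loss} of an MPE at $(x,1-x)$ is
\[
\ell(x)=2h-V_1(x)-V_2(1-x).
\]
It is the expected discounted average of nonnegative per-period losses: $c$ for each commitment, $2h$ for a conflict, and $\Delta(y)=2h-u(y)-u(1-y)$ for a division $(y,1-y)$.

Consider a sequence of parameters $(\delta_n,c_n)$, with an MPE for each large $n$. These MPEs are \emph{asymptotically efficient} if $\ell(\alpha_0)\to0$. They are \emph{asymptotically renegotiation proof} if the distances from $\mathcal U$ of the continuation values and of the expected stage payoffs both tend to zero, uniformly over status quos. These are Pei's definitions, applied to arbitrary sequences of parameters.

\paragraph{Benchmark:} The result that we strengthen is the following. Our proofs do not rely on it.
\begin{Benchmark}[Pei 2025, Theorem 1]
If $\alpha_0\in(0,1)$, $\delta_n\to1$, and $c_n\to0$, then there are MPEs that are asymptotically efficient and asymptotically renegotiation proof.
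\end{Benchmark}

\section{Analysis}\label{sec3}
Our bounds are expressed in terms of
\[
\lambda=c\rho+\min\{c,\rho\}.
\]
Note that $\lambda\le c\rho+c=c/\delta$. The first theorem constructs equilibria.

\begin{Theorem}\label{T1}
Suppose $\lambda\le(1-h)/200$. For every $\alpha_0\in[0,1]$, there is a symmetric MPE in which:
\begin{enumerate}
\item Each player's payoff is within $40\lambda$ of $u(1/2)$.
\item At every status quo, the continuation values are within $40\lambda$ of $\mathcal U$ and the expected stage payoffs are within $80c/\delta$ of $\mathcal U$.
\end{enumerate}
\end{Theorem}

The second theorem shows that the rates for welfare and for stage payoffs cannot be improved.

\begin{Theorem}\label{T2}
For every $\alpha_0\ne1/2$, there is $\eta>0$, depending only on $u$ and $\alpha_0$, such that for all $\delta\in(0,1)$ and $c>0$, every MPE with $\ell(\alpha_0)\le\eta$ has the following properties:
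\begin{enumerate}
\item $\ell(\alpha_0)\ge\eta\lambda$.
\item At some status quo, the expected stage payoffs are at distance at least $\eta\min\{1,c/\delta\}$ from $\mathcal U$.
\end{enumerate}
\end{Theorem}

The proofs are in Sections \ref{sub1} and \ref{sub2}. They lead to necessary and sufficient conditions, which we derive in Appendix \ref{secA}.

\begin{Corollary}\label{C1}
Fix $\alpha_0\neq1/2$ and any sequence $(\delta_n,c_n)$ in $(0,1)\times(0,\infty)$.
\begin{enumerate}
\item Asymptotically efficient MPEs exist if and only if $c_n(1-\delta_n)/\delta_n\to0$.
\item MPEs that are both asymptotically efficient and asymptotically renegotiation proof exist if and only if $c_n/\delta_n\to0$.
\item MPEs with $\sup_{x\in[0,1]}\ell(x)\to0$ exist if and only if $(1-\delta_n)(1+c_n)\to0$.
\end{enumerate}
If $c_n\to0$, then statements 1 and 2 also hold for $\alpha_0=1/2$.
\end{Corollary}

Statement 3 identifies the role of patience. At a fixed $\delta$ and with $c\to0$, our equilibria approach the first best from every status quo except two, whose location can be varied near the extremes. Removing all exceptions requires $\delta\to1$. The equal split must be excluded from Theorem \ref{T2}, because patient players who start there can attain the first best exactly (Lemma \ref{Lpure}).

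Our last result gives the smallest loss exactly, to first order, in the limit that Pei considers. It places no restriction on the relative speeds at which $c$ and $1-\delta$ vanish.

\begin{Theorem}\label{T3}
Fix $\alpha_0\ne1/2$ and let $d=u(\max\{\alpha_0,1-\alpha_0\})-h$. Suppose $\delta_n\to1$ and $c_n\to0$, and put
\[
\ell_n^*=d\cdot\min\Big\{1-\delta_n,\ \frac{3c_n}{h+2d}\Big\}.
\]
Every sequence of MPEs satisfies $\ell(\alpha_0)\ge(1-o(1))\ell_n^*$. If $u$ is differentiable at $1/2$, then there are asymptotically renegotiation proof MPEs with $\ell(\alpha_0)=(1+o(1))\ell_n^*$.
\end{Theorem}

The proof is in Appendix \ref{secB}. The first term in the minimum is the cost of cancelling the favored player's initial advantage. The second is attained by an asymmetric equilibrium. At the equal split, the initially weaker player deters his opponent by demanding slightly more than $1/2$ with probability about $d/(h+d)$. Play then almost always returns to the equal split in the next period. These episodes occupy a fraction $d/(h+2d)$ of the time, and each costs about $3c$. When $u$ has a kink at $1/2$, we determine the order of the smallest loss but do not claim that this constant is attained.

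\subsection{Proof of Theorem \ref{T1}}\label{sub1}
Define
\[
W_i(x)=(1-\delta)u(x)+\delta V_i(x),\qquad H_i=W_i(1/2).
\]
So $W_i(x)$ is the value of receiving $x$ today, before any commitment cost. Suppose player $i$ has share $x$, and his opponent is flexible with probability $r$, demands $1/2$ with probability $s$, and is aggressive with probability $g=1-r-s$. Let $L$ be the expectation of $W_i(1-\beta)$ over the opponent's demand $\beta$, conditional on its being aggressive. Player $i$'s payoffs are
\begin{equation}\label{pay}
\begin{array}{ll}
rW_i(x)+sH_i+gL & \text{from } f,\\[2pt]
(1-g)H_i+g\delta V_i(x)-k & \text{from demanding } 1/2,\\[2pt]
rW_i(\beta)+(1-r)\delta V_i(x)-k & \text{from demanding } \beta>1/2.
\end{array}
\end{equation}
By the one-shot deviation principle, a Markov profile is an MPE with bounded values $V_i$ if, at every status quo, the actions that player $i$ uses yield $V_i(x)$ in (\ref{pay}) and no action yields more. We drop the index $i$ for symmetric profiles.

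Our first construction is for patient players.

\begin{Lemma}\label{Lpure}
Suppose $k<1$ and $(1+\delta)h+\delta^2c\ge1$. There is a symmetric pure-strategy MPE in which no conflict occurs at any status quo, $V(1/2)=h$, and $|V(x)-h|\le(1-\delta)(1+c)$ for all $x\in[0,1]$.
\end{Lemma}

\begin{proof}
Let $\gamma\in(1/2,1)$ solve $u(\gamma)-u(1-\gamma)=k$. Put
\[
M=u(\gamma),\qquad m=u(1-\gamma)=M-k,\qquad T=\frac{M-\delta^2m}{1-\delta}=(1+\delta)M+\delta^2c>1.
\]
A \emph{retaliation rule} assigns to each $x\in(\gamma,1]$ a possibly random demand $\phi(x)\in[\gamma,1]$ such that
\begin{equation}\label{rule}
u(x)+\delta\,\mathbb E[u(1-\phi(x))]\le T,
\end{equation}
with equality at every $x>\gamma$ that the rule ever demands. Given such a rule, consider the following profile. If both shares are at most $\gamma$, both players are flexible. If one player has share $x>\gamma$, he is flexible and his opponent demands $\phi(x)$. We claim that this is an MPE with values
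\[
V(x)=\begin{cases}
m & \text{if } x<1-\gamma,\\
u(x) & \text{if } 1-\gamma\le x\le\gamma,\\
(1-\delta)\mathbb E[u(1-\phi(x))]+\delta m & \text{if } x>\gamma.
\end{cases}
\]
On $[1/2,\gamma]$ we have $W=u\le M$, with equality at $\gamma$. For $x>\gamma$,
\[
W(x)=(1-\delta)\big(u(x)+\delta\,\mathbb E[u(1-\phi(x))]\big)+\delta^2m\le M,
\]
with equality if the rule demands $x$. So the best payoff from committing against a flexible opponent is $M-k=m$, and every prescribed demand attains it. Flexibility against a flexible opponent gives $u(x)\ge m$ when $x\in[1-\gamma,\gamma]$, and $(1-\delta)u(x)+\delta m<m$ when $x<1-\gamma$. A player with share $x>\gamma$ obtains $\mathbb E[W(1-\phi(x))]=V(x)$ from flexibility and $\delta V(x)-k$ from committing. This proves the claim. All values lie in $[\delta m,M]$, and $m<h<M=m+k$, which gives the bound on $|V-h|$.

It remains to find a deterministic rule. Let $G(x)=u(x)+\delta u(1-x)$. Both $G(\gamma)$ and $G(1)$ are less than $T$.

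Suppose $G(z)=T$ for some $z\in(\gamma,1)$. Set $\phi=z$ on $(\gamma,z]$. For $x>z$ we have $0<T-u(x)<\delta u(1-z)$, so equality in (\ref{rule}) defines $\phi(x)\in(z,1)$. All demands lie in $[z,1]$, where (\ref{rule}) binds, so $\phi$ is a retaliation rule.

Otherwise $G<T$ on $[\gamma,1]$. Let $x_0=\gamma$, and define $x_{j+1}$ by $u(x_{j+1})=T-\delta u(1-x_j)$ as long as the right side is below $1$. The increments $u(x_{j+1})-u(x_j)=T-G(x_j)$ are bounded below by a positive number, so the recursion stops at some $x_J<1$. Put $x_{J+1}=1$, and set $\phi=x_j$ on $(x_j,x_{j+1}]$ for $0\le j\le J$. Then (\ref{rule}) holds everywhere and binds at $x_1,\dots,x_J$.
\end{proof}

Our second construction works at every discount factor.

\begin{Lemma}\label{Lmix}
Suppose $c/\delta\le(1-h)/200$. Let $\beta\in(1/2,1]$ satisfy $u(\beta)\ge1-\delta(1-h)/2$ and $u(1-\beta)\le\delta/8$. There is a symmetric MPE in which a player with share $x\notin\{\beta,1-\beta\}$ has a continuation value within $40c/\delta$ of $h$ and an expected stage payoff within $80c/\delta$ of $h$. For $x\in\{\beta,1-\beta\}$, the same bounds hold with $u(x)$ in place of $h$.
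\end{Lemma}

\begin{proof}
Write $a=u(\beta)$, $b=u(1-\beta)$, and $\kappa=k/\delta$. Then $\kappa+c=c/\delta<1/400$, and
\begin{equation}\label{gap}
\delta v-b\ge\delta/4\quad\text{whenever } v\ge3/8.
\end{equation}
For each $w\in\{h,a\}$, (\ref{gap}) and the intermediate value theorem give $g_w\in(0,4\kappa]$ such that
\begin{equation}\label{gw}
g_w(\delta v_w-b)=k,\qquad\text{where } v_w=(1-g_w)w-c\in[w-4c/\delta,\,w].
\end{equation}
Put $H=(1-\delta)h+\delta v_h$ and $M=(1-\delta)a+\delta v_a$. Then
\[
h-4c\le H\le h<(1-\delta)+\delta h<a-4c\le M.
\]
We will have $V(1/2)=v_h$, $V(\beta)=v_a$, $V(1-\beta)=b$, and $V(x)\le h$ for all $x\ne\beta$. Therefore $W(1/2)=H$, $W(1-\beta)=b$, and $W(x)<M=W(\beta)$ for all $x\ne\beta$. Players will use only $f$, $1/2$, and $\beta$. By (\ref{pay}), it suffices to compare these three actions, with $L=b$.

\medskip\noindent\emph{Step 1: the status quo $(\beta,1-\beta)$.}
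The player with share $1-\beta$ demands $\beta$ with probability $g_a$ and is otherwise flexible. His opponent obtains $(1-g_a)M+g_a\delta v_a-k=v_a$ from demanding $\beta$, and the same from $f$ by (\ref{gw}). The player with share $\beta$ is flexible with probability
\[
\frac{(1-\delta)(b+c)}{M-\delta b},
\]
which is in $(0,1)$ because $b+k<M$, and otherwise demands $\beta$. His opponent obtains $b$ from both $f$ and $\beta$. For each player, demanding $1/2$ is worse than demanding $\beta$, since $H<M$. The status quo is implemented with probability at least $1-4\kappa$, so the stated bounds hold here.

\medskip\noindent\emph{Step 2: incentives at the other status quos.}
For $g\in[0,40\kappa]$, define
\[
v(g)=\frac{(1-g)H-k}{1-\delta g},\qquad
r(g)=\frac{(1-\delta)(v(g)+c)}{M-\delta v(g)}=(1-g)\frac{H-\delta v(g)}{M-\delta v(g)}.
\]
Then $v(g_h)=v_h$, and
\begin{equation}\label{vg}
3/8<h-40c/\delta\le v(g)\le v(0)=H-k.
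\end{equation}
The two expressions for $r(g)$ show that $0<r(g)\le r(0)$ and $r(g)<1-g$.

Suppose a player has share $y$ and value $v(g)$, and his opponent plays $f$, $1/2$, and $\beta$ with probabilities $r$, $1-r-g$, and $g$. By (\ref{pay}), demanding $1/2$ yields $v(g)$, demanding $\beta$ yields $v(g)+(r-r(g))(M-\delta v(g))$, and $f$ yields $v(g)+D(y,g,r)$, where
\[
D(y,g,r)=k+r\big[(1-\delta)u(y)+\delta v(g)-H\big]-g\big(\delta v(g)-b\big).
\]
At $(1/2,1/2)$, let both players use $g=g_h$ and $r=r(g_h)$. Then $D=0$ by (\ref{gw}), so all three actions yield $v_h$. At $(x,1-x)$ with $x>1/2$ and $x\ne\beta$, we distinguish two cases.

\emph{Case 1: $D(1-x,0,r(0))\le0$.} The player with share $x$ is flexible with probability $r(0)$ and otherwise demands $1/2$. His opponent demands $\beta$ with probability $g_h$ and otherwise demands $1/2$. Set $V(x)=v_h$ and $V(1-x)=v(0)$. Since $D(x,g_h,0)=0$, the first player obtains $v_h$ from $f$ and $1/2$, and less from $\beta$. The second obtains $v(0)$ from $1/2$ and $\beta$, and no more from $f$.

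\emph{Case 2: $D(1-x,0,r(0))>0$.} This inequality implies $r(0)(H-u(1-x))<c$. Concavity gives $u(x)-h\le h-u(1-x)$. Since $h-H\le4c$, it follows that
\begin{equation}\label{near}
r(0)\,|u(y)-h|\le5c\qquad\text{for } y\in\{x,1-x\}.
\end{equation}
For both values of $y$ we have $D(y,0,r(0))>0$. Also, by (\ref{gap}), (\ref{vg}), and (\ref{near}),
\[
D(y,g,r(g))\le k+(1-\delta)r(g)(u(y)-H)-\frac{\delta g}4\le10k-\frac{\delta g}4,
\]
and the right side is zero at $g=40\kappa$. Let $g(y)\in(0,40\kappa]$ be the smallest root of $D(y,g,r(g))=0$. It is monotone in $y$, hence Borel. Let the opponent of the player with share $y$ use $g=g(y)$ and $r=r(g(y))$, and set $V(y)=v(g(y))$. Each player is then indifferent among the three actions.

\medskip\noindent\emph{Step 3: the bounds.}
The values in Step 2 satisfy (\ref{vg}). At those status quos, an aggressive demand occurs with probability at most $80\kappa$. The only other source of unequal division is mutual flexibility in Case 2, which changes a player's expected utility by at most $5c$ by (\ref{near}). Including commitment costs, stage payoffs are within $80\kappa+6c\le80c/\delta$ of $h$.
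\end{proof}

We now prove Theorem \ref{T1}. If $c\le\rho$, then $\lambda=c/\delta$. Every $\beta$ close enough to $1$ satisfies the conditions of Lemma \ref{Lmix}, and we choose one outside $\{\alpha_0,1-\alpha_0\}$. If $c>\rho$, then $\lambda=\rho(1+c)$. Hence $k<1$, $\delta>1/2$, and
\[
(1+\delta)h+\delta^2c>\frac{1+\delta}2+\delta(1-\delta)\ge1.
\]
Lemma \ref{Lpure} gives an MPE with all values within $\lambda$ of $h$. It is pure and has no conflict, so its stage payoffs are within $c$ of $\mathcal U$. \qed

\subsection{Proof of Theorem \ref{T2}}\label{sub2}
Fix any MPE, and let $N_i=\sup_{\beta\in[1/2,1]}W_i(\beta)$. We first collect some incentive constraints.

\begin{Lemma}\label{Linc}
Suppose player $i$ has share $x$, and let $r,s,g,L$ be as in (\ref{pay}).
\begin{itemize}
\item[(a)] If a demand $\beta$ is optimal, then $V_i(x)\le W_i(\beta)-k\le N_i-k$. If in addition $\beta>1/2$ or $s=0$, then $W_i(\beta)=N_i$.
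\item[(b)] If $r=1$, then $V_i(x)\ge u(x)$.
\item[(c)] $r(N_i-V_i(x))\le(1-\delta)\big((1-r)V_i(x)+c\big)$. In particular, if $1-r\le q\le1/2$, then $N_i\le V_i(x)+2(1-\delta)(q+c)$.
\item[(d)] If demanding $1/2$ is optimal, then $g(\delta V_i(x)-L)\ge k+r(W_i(x)-H_i)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Write $V=V_i(x)$, and let $p_\beta\ge r$ be the probability that a demand $\beta$ is met. By (\ref{pay}),
\[
p_\beta(W_i(\beta)-V)\le(1-p_\beta)(1-\delta)V+k,
\]
with equality if $\beta$ is optimal. The inequality gives (c). Equality gives $p_\beta>0$ and $W_i(\beta)-V\ge k$. If $\beta>1/2$ or $s=0$, then $p_\beta=r$, so any demand with a higher $W_i$ would be strictly better. This proves (a). If $r=1$, then $V\ge W_i(x)$, which gives (b). Part (d) compares the first two lines of (\ref{pay}).
\end{proof}

By Jensen's inequality, any pair of continuation values is bounded above by $(u(z),u(1-z))$ for some $z$. A loss of at most $t$ implies $\Delta(z)\le t$, which forces $z\to1/2$ as $t\to0$. So there is a function $\omega$, depending only on $u$ and with $\omega(t)\to0$ as $t\to0$, such that
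\begin{equation}\label{omega}
\ell(x)\le t\quad\Longrightarrow\quad |V_1(x)-h|\le\omega(t)\ \text{ and }\ |V_2(1-x)-h|\le\omega(t).
\end{equation}
Relabel the players so that $\alpha_0\ge1/2$, and write $d=u(\alpha_0)-h$. The next lemma treats low discount factors.

\begin{Lemma}\label{Llow}
For every $\alpha_0\in[1/2,1]$, there is $t_1\in(0,1/2)$ with the following property. If $\delta$, $c$, and $\ell(\alpha_0)$ are all at most $t_1$, then the probability $p$ of conflict at the initial status quo satisfies
\[
2\ell(\alpha_0)\ge p\ge\frac{1-h}{4}\cdot\frac c\delta.
\]
\end{Lemma}

\begin{proof}
The first inequality follows from $\ell(\alpha_0)\ge(1-\delta)2hp$. Let $(r_i,s_i,g_i)$ describe player $i$'s action at the initial status quo, and let $j$ be his opponent. Demanding $1$ gives player $i$ at least $(1-\delta)(r_j-c)$. By (\ref{omega}), $r_1,r_2\le(1+h)/2$ when $t_1$ is small. Hence
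\[
p\ge g_i(1-r_j)\ge g_i(1-h)/2\qquad\text{for } i=1,2.
\]
Since $p\le2t_1$, a small $t_1$ also ensures $g_1<(1-h)/2$, and thus $s_1>0$. The difference $W_1(\alpha_0)-H_1$ is zero if $\alpha_0=1/2$. Otherwise it is at least $(1-\delta)d-\delta$, which is positive for small $t_1$. Lemma \ref{Linc}(d) now gives $g_2\ge k/\delta\ge c/(2\delta)$, and the second inequality follows.
\end{proof}

Let $\alpha_0>1/2$. Choose $t\in(0,1/16]$ with $t\le t_1/2$, $t<\Delta(\alpha_0)$, and $\omega(t)\le d/2$. Consider an MPE with $\ell:=\ell(\alpha_0)\le t$. It suffices to prove both bounds with positive constants that depend only on $u$ and $\alpha_0$.

\medskip\noindent\emph{Step 1: $\ell\ge k$.} If the first commitment occurs in period $j\le\infty$, the realized loss is at least $(1-\delta^j)\Delta(\alpha_0)+\delta^jk$. So $\ell\ge\min\{\Delta(\alpha_0),k\}$, while $\ell<\Delta(\alpha_0)$.

\medskip\noindent\emph{Step 2: $\ell\ge(d/32)\min\{c,1-\delta\}$.} By (\ref{omega}), $V_1(\alpha_0)\le u(\alpha_0)-d/2$. By Lemma \ref{Linc}(b), player $2$ commits with positive probability at the initial status quo. So $N_2\ge V_2(1-\alpha_0)\ge h-d/2>1/4$ by Lemma \ref{Linc}(a). Since $N_1\ge W_1(\alpha_0)$,
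\begin{equation}\label{sumN}
N_1+N_2\ge2h-\ell+(1-\delta)\big(u(\alpha_0)-V_1(\alpha_0)\big).
\end{equation}
If $c\ge d/32$, the claim follows from Step 1. So suppose $c<d/32$ and $\ell<cd/32$. Then there is a status quo at which each player commits with probability at most $d/32$. Lemma \ref{Linc}(c), applied there, gives $N_1+N_2\le2h+(1-\delta)d/4$. Comparing with (\ref{sumN}) yields $\ell\ge(1-\delta)d/4$.

\medskip\noindent\emph{Step 3: statement 1.} If $\delta>t_1$, Steps 1 and 2 give
\[
\lambda\le\frac{k+\min\{c,1-\delta\}}{\delta}\le\frac{1+32/d}{t_1}\,\ell.
\]
If $\delta\le t_1$, then $c\le2k\le t_1$ by Step 1, and Lemma \ref{Llow} gives $\ell\ge(1-h)c/(8\delta)\ge(1-h)\lambda/8$.

\medskip\noindent\emph{Step 4: at some status quo, some player commits with probability above $q=1/(32(1+c))$.} Suppose not. By Lemma \ref{Linc}(c), $N_i\le V_i(x)+\nu$ for all $i$ and $x$, where $\nu=2(1-\delta)(q+c)$. Choose $i$ with $N_i\ge N_j$, so that $N_i>1/4$.

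We claim that $V_i(x)\le N_i$ for all $x\le1/2$. If $V_i(x)>N_i$, then player $i$ is flexible for sure by Lemma \ref{Linc}(a), so $V_j(1-x)\ge u(1-x)\ge h$ by Lemma \ref{Linc}(b). This gives $N_j\ge W_j(1-x)\ge h\ge V_i(x)>N_i$, a contradiction.

When his share is $0$, player $i$ is flexible with positive probability. Flexibility gives him $\delta V_i(0)$ if his opponent is flexible. If his opponent commits, it gives at most $(1-\delta)+\delta N_i\le\delta V_i(0)+(1-\delta)+\nu$, by the claim. Thus $(1-\delta)V_i(0)\le q(1-\delta+\nu)$, and so $V_i(0)\le2q(1+c)=1/16$. Then $N_i\le1/16+2q+2k\le1/4$, a contradiction.

\medskip\noindent\emph{Step 5: statement 2.} At a given status quo, let $\pi$ be the vector of expected stage payoffs, $p$ the probability of conflict, and $q_i$ the probability that player $i$ commits. Let $w\in\mathcal U$ be nearest to $\pi$, at distance $\varepsilon$. Every point of $\mathcal U$ is Pareto optimal in the compact convex set $F=\operatorname{conv}(\mathcal U\cup\{0\})$. So $w$ maximizes $\mu\cdot z$ over $z\in F$ for some weights $\mu\ge0$ that sum to one, and $\mu\cdot w\ge\max\{\mu_1,\mu_2\}\ge1/2$. From
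$\mu\cdot w-\varepsilon\le\mu\cdot\pi\le(1-p)\mu\cdot w-c\mu_iq_i$
we obtain
\begin{equation}\label{dist}
\varepsilon\ge p/2+c\mu_iq_i.
\end{equation}
If $\delta\le t_1$, statement 2 follows from (\ref{dist}) and Lemma \ref{Llow}. If $\delta>t_1$, take the status quo and the player $i$ given by Step 4. It suffices to bound $\varepsilon/\min\{1,c\}$ from below.

If $c\ge1$, then $cq_i\ge1/64$. So $\pi$ belongs to $\{z-y:z\in F,\ y\ge0,\ y_i\ge1/64\}$. This closed set is disjoint from the compact set $\mathcal U$, so $\varepsilon$ is at least a positive constant.

If $c<1$, then $q_i\ge1/64$. Player $j$ gets at most $h$ when $i$ commits, so
\[
\mu_j\le\mu\cdot w\le\mu\cdot\pi+\varepsilon\le\mu_i+\mu_j\big(1-q_i(1-h)\big)+\varepsilon.
\]
This implies $q_i(1-h)\le2\mu_i+\varepsilon$. By (\ref{dist}), $\mu_i\le64\varepsilon/c$. Hence $(1-h)/64\le129\varepsilon/c$. \qed

\appendix
\section{Proof of Corollary \ref{C1}}\label{secA}
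We suppress the index $n$. Since $\min\{c,\rho\}\le\sqrt{c\rho}$, we have $\lambda\to0$ if and only if $c\rho\to0$. Statements 1 and 2 therefore follow from Theorems \ref{T1} and \ref{T2}.

Let $\alpha_0=1/2$ and $c\to0$. The conditions in statements 1 and 2 then coincide, and they are sufficient by Theorem \ref{T1}. If $c/\delta$ is bounded away from zero along a subsequence, then $\delta\to0$ along it, and Lemma \ref{Llow} rules out $\ell(1/2)\to0$.

Sufficiency in statement 3 follows from Lemma \ref{Lpure}. Conversely, suppose $\sup_x\ell(x)\to0$. Statement 1 gives $k\to0$, so it remains to show $\delta\to1$. Suppose instead that $\delta\to\bar\delta<1$ along a subsequence. By (\ref{omega}), $V_i\to h$ and $W_i\to(1-\bar\delta)u+\bar\delta h$ uniformly. By Lemma \ref{Linc}(a), every optimal aggressive demand eventually exceeds $3/4$, and so causes a per-period loss of at least $\Delta(3/4)$. The expected current loss at $(x,1-x)$ is at most $\ell(x)/(1-\delta)$. Hence the probability of aggressive demands tends to zero uniformly.

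Let either player $i$ have a share $x\ge3/4$, let $j$ be his opponent, and write $(r_i,s_i,g_i)$ and $(r_j,s_j,g_j)$ for their actions. The following estimates are uniform in $x$. Demanding $1$ gives player $j$ the payoff $(1-\bar\delta)r_i+\bar\delta h+o(1)$. So $r_i\le h+o(1)$, and thus $s_i>0$. By Lemma \ref{Linc}(a) and (d),
\begin{equation}\label{A1}
V_i(x)\le H_i-k,\qquad g_j(\delta V_i(x)-L)\ge k+r_j(W_i(x)-H_i)>0.
\end{equation}
Here $W_i(x)-H_i$ is bounded below by a positive number, so $r_j\to0$. An aggressive demand then gives player $i$ only $\bar\delta h+o(1)$. Therefore $g_i=0$, and player $j$ can secure $H_j-k$ by demanding $1/2$.

This argument applies to both players, so $V_i(y)\ge H_i-k$ for all $y\le1/4$. In (\ref{A1}) we then have $L\ge\delta(H_i-k)\ge\delta V_i(x)$, a contradiction. \qed

\section{Proof of Theorem \ref{T3}}\label{secB}
Assume $\alpha_0>1/2$ and suppress the index $n$. All inequalities are asserted for large $n$. Write
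\[
\tau=1-\delta,\qquad \psi(t)=\frac{3t}{h+2t},
\]
so that $k=\tau c$ and $\ell^*=\min\{\tau d,c\psi(d)\}$. The function $\psi$ is increasing and concave. Since $d\le1-h<h$, we have $\psi(d)<1$.

\subsection{The Lower Bound}
It suffices to prove the bound along some subsequence of each subsequence, so we pass to subsequences freely. We may assume $\ell(\alpha_0)\le c$. Put
\[
\Lambda=\inf_x\ell(x)\le c,\qquad E=\frac{N_1+N_2-2h+\Lambda}{\tau}.
\]
Assume that $E$ converges in $[-\infty,\infty]$, and let $e$ be its limit truncated to $[0,d]$. From (\ref{omega}), (\ref{sumN}), and $\ell(\alpha_0)\ge\Lambda$, we get
\[
\ell(\alpha_0)\ge\Lambda+(1-o(1))\tau(d-e).
\]
We will show that $\Lambda\ge(1-o(1))c\psi(e)$. This is enough, since the concave function $c\psi(e)+\tau(d-e)$ of $e\in[0,d]$ has minimum $\ell^*$. Suppose to the contrary that $e>0$ and $\Lambda\le(\psi(e)-2\zeta)c$ for a constant $\zeta>0$.

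\medskip\noindent\emph{Step 1: status quos with nearly minimal loss.} At every status quo,
\begin{equation}\label{B1}
2h-W_1(x)-W_2(1-x)=\tau\Delta(x)+\delta\ell(x)\ge\delta\Lambda.
\end{equation}
Call a sequence of status quos \emph{good} if the left side is at most $\Lambda+O(k)$. This implies $\ell(x)\le\Lambda+O(k)$ and $\Delta(x)=O(c)$. Hence $x\to1/2$, both values tend to $h$, and $W_i-V_i=o(\tau)$ for both players. Any sequence of status quos with $\ell(x)\le\Lambda+O(k)$ has three properties.
\begin{itemize}
\item[(P1)] $\ell(x)\le(\psi(e)-\zeta)c<(1-\zeta)c$, and the probability $p$ of conflict tends to zero. The latter follows from $\ell(x)\ge2h\tau p+\delta\Lambda$.
\item[(P2)] The gaps $e_i=(N_i-V_i)/\tau$ satisfy $e_1+e_2\ge E\ge e-o(1)$. If $e_i\ge t-o(1)$ for a constant $t>0$, then by Lemma \ref{Linc}(c), player $i$'s opponent commits with probability at least $t/(h+t)-o(1)$. By (P1), player $i$ is then aggressive with probability $o(1)$.
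\item[(P3)] If demands from some set are made and met with probability bounded away from zero, then one of them produces a good status quo. Indeed, the loss conditional on any action profile is at least $\delta\Lambda$, and its expectation is $\delta\Lambda+O(k)$.
\end{itemize}
Let $B_i=\{\beta>1/2:W_i(\beta)=N_i\}$. By Lemma \ref{Linc}(a), it contains all optimal aggressive demands of player $i$. For his opponent $j$, put $\bar L_j=\sup_{\beta\in B_i}W_j(1-\beta)$, with $\sup\emptyset=-\infty$. Say that player $i$ \emph{leads} if $N_i+\bar L_j\ge2h-\Lambda-O(k)$.

\medskip\noindent\emph{Step 2: some player leads along a subsequence.} Suppose not. Choose a status quo with $\ell(x)\le\Lambda+k$. By (P1)--(P3), some optimal demand there produces a good status quo. Nobody leads, so this demand is $1/2$, and $(1/2,1/2)$ is good. By (P1) and (P3), aggressive demands have probability $o(1)$ at $(1/2,1/2)$. By (P2), some player, say $2$, demands $1/2$ there with positive probability. Hence $V_2(1/2)\le H_2-k$, that is, $V_2(1/2)\le h-c$.

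We have $\bar L_1\le H_1$, since otherwise $N_2+\bar L_1\ge H_2+H_1$ and player $2$ would lead. Player $1$ uses $f$ or $1/2$ with positive probability, and each gives him at most $H_1$. So $V_1(1/2)\le H_1$, that is, $V_1(1/2)\le h$. Thus $\ell(1/2)\ge c$, which contradicts (P1).

\medskip\noindent\emph{Step 3: play at the leader's demand.} The rest of the argument does not involve $\alpha_0$, so we may assume that player $2$ leads. Choose $\beta\in B_2$ with
\begin{equation}\label{B2}
W_1(1-\beta)\ge\bar L_1-\tau k.
\end{equation}
The status quo $(1-\beta,\beta)$ is good, so $V_2(\beta)=N_2-o(\tau)$. By (P2), player $2$ commits there with probability bounded away from zero, and player $1$ is aggressive with probability $o(1)$. Lemma \ref{Linc}(a) gives $V_2(\beta)\le W_2(\beta)-k$, that is, $V_2(\beta)\le u(\beta)-c$. By (P1) and concavity, $V_1(1-\beta)\ge u(1-\beta)+\zeta c$. Therefore
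\[
V_1(1-\beta)\ge W_1(1-\beta)+\zeta k>\bar L_1\ge W_1(1-\beta).
\]
We claim that player $2$ demands $1/2$ with positive probability at $(1-\beta,\beta)$, and that $H_1>V_1(1-\beta)$. If player $1$ uses $f$ there, both claims follow from the last display and (\ref{pay}). If player $1$ commits for sure, then by (P1) both players demand $1/2$ with positive probability, and Lemma \ref{Linc}(a) applies. Consequently,
\begin{equation}\label{B3}
H_1>V_1(1-\beta)>\bar L_1,\qquad H_2\ge V_2(\beta)+k.
\end{equation}

\medskip\noindent\emph{Step 4: play at the equal split.} By (\ref{B3}), $(1/2,1/2)$ is good, and both $H_2$ and $V_2(1/2)$ equal $N_2-o(\tau)$. By (P2), player $2$ commits there with a probability
\[
g\ge\frac e{h+e}-o(1),
\]
and player $1$ uses $f$ or $1/2$ with positive probability. Since $\bar L_1<H_1$, we get $V_1(1/2)\le h$ as in Step 2. Then (P1) gives $V_2(1/2)>h-c$, that is, $V_2(1/2)>H_2-k$. By Lemma \ref{Linc}(a), all of player $2$'s commitments at the equal split are aggressive, and
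\begin{equation}\label{B4}
N_2\ge V_2(1/2)+k>H_2.
\end{equation}
Since conflict is rare, player $1$ uses $f$ at the equal split.

At $(1-\beta,\beta)$, player $2$ demands $1/2$ although $H_2<N_2$. By Lemma \ref{Linc}(a), player $1$ must also demand $1/2$ there with positive probability, and so
\begin{equation}\label{B5}
V_1(1-\beta)\le H_1-k.
\end{equation}

\medskip\noindent\emph{Step 5: the loss at the equal split.} Put $a_i=h-V_i(1/2)$, so that $H_i=h-\delta a_i$. By (\ref{B3}) and (\ref{B4}),
\[
h-a_2+k\le N_2=W_2(\beta)\le\tau u(\beta)+\delta(H_2-k).
\]
Rearranging and using concavity,
\[
h-u(1-\beta)\ge u(\beta)-h\ge(1+\delta)(c-a_2).
\]
Player $1$ uses $f$ at the equal split, so (\ref{B2}) and (\ref{B5}) give
\[
\tau a_1=H_1-V_1(1/2)\ge g(H_1-\bar L_1)\ge g\tau\big(h-\delta a_1-u(1-\beta)+\delta c-k\big).
\]
Combining the last two displays,
\begin{equation}\label{B6}
(1+\delta g)a_1+(1+\delta)g\,a_2\ge3\delta gc.
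\end{equation}
By (\ref{B1}), $\bar L_2\le2h-\delta\Lambda-N_1=N_2-\tau(E-\Lambda)<H_2$. If $g<1$, then player $2$ uses $f$ at the equal split, so $V_2(1/2)\le H_2$ and $a_2\ge0$. Thus $(1-g)a_2\ge0$ in all cases. Adding this to (\ref{B6}) gives
\[
\ell(1/2)=a_1+a_2\ge\frac{3\delta g}{1+\delta g}\,c\ge(\psi(e)-o(1))c.
\]
This contradicts (P1) and proves the lower bound.

\subsection{Equilibria That Attain the Bound}
\noindent\emph{Construction 1: loss $(1+o(1))\tau d$.} We use the notation of Lemma \ref{Lpure}. Define $x_1$ by $u(x_1)=T-\delta m=M+\delta c$, so that $\gamma<x_1<\alpha_0$. Set $\phi=\gamma$ on $(\gamma,x_1]$. For $x>x_1$, let $y\in(\gamma,1)$ solve $u(x)+\delta u(1-y)=T$. If $y\ge x_1$, set $\phi(x)=y$. Otherwise, let $\phi(x)$ be the lottery on $\{\gamma,x_1\}$ with $\mathbb E[u(1-\phi(x))]=u(1-y)$.

Then (\ref{rule}) holds everywhere and binds on $[x_1,1]$, so this is a retaliation rule. In the resulting MPE, values converge uniformly to $h$ and stage payoffs are within $2c$ of $\mathcal U$. Moreover, $V(1-\alpha_0)=m$ and $V(\alpha_0)=M-\rho(u(\alpha_0)-M)$. Both $m$ and $M$ are within $k=o(\tau)$ of $h$, so $\ell(\alpha_0)=(1+o(1))\tau d$.

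\medskip\noindent\emph{Construction 2.} Fix $q\in(d/(h+d),1/2)$ and $\zeta>0$, and put $\xi=3q/(1+q)$. Suppose $(1+\zeta)\xi c\le\tau d$, so that $c=O(\tau)$. We construct an MPE with loss $(1+o(1))\xi c$.

Let $z=1/2+\sqrt\tau$ and $b=u(1-z)$. Both $u(z)-h$ and $h-b$ have exact order $\sqrt\tau$. By the intermediate value theorem, there are $g=(1+o(1))k/(h-b)$ and $v=h-(1+o(1))k$ such that
\begin{equation}\label{B7}
v=(1-g)h+gb,\qquad g(\delta v-b)=k.
\end{equation}
Define $\beta$ by $\tau u(\beta)+\delta v=h+k$. Then $u(\beta)=h+(2+o(1))c$ and $1/2<\beta<z<\alpha_0$. Differentiability at $1/2$ gives $u(1-\beta)=h-(2+o(1))c$. Next, define $V^\circ$, $H$, and $P$ by the linear equations
\[
H=\tau h+\delta V^\circ,\qquad P=\tau u(1-\beta)+\delta(H-k),\qquad V^\circ=(1-q)H+qP.
\]
Solving them gives
\begin{equation}\label{B8}
h-V^\circ=\frac{q\big(h-u(1-\beta)+\delta c\big)}{1+\delta q}=(\xi+o(1))c,\qquad H-P=\Big(\frac3{1+q}+o(1)\Big)k.
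\end{equation}
Finally, put
\[
N_1=\tau u(\alpha_0)+\delta P=V^\circ+(d+o(1))\tau,\qquad N_2=h+k.
\]
Our assumption on $c$ ensures that $N_1>h+k$. Play is as follows, with values listed for players $1$ and $2$ in that order.
\begin{enumerate}
\item At $(1/2,1/2)$, player $1$ is flexible. Player $2$ demands $\beta$ with probability $q$ and is otherwise flexible. The values are $(V^\circ,h)$.
\item At $(1-\beta,\beta)$, player $1$ demands $z$ with probability $g$ and otherwise demands $1/2$. Player $2$ is flexible with probability
\[
r=\frac{H-\delta(H-k)}{N_1-\delta(H-k)}=\frac h{h+d}+o(1),
\]
and otherwise demands $1/2$. The values are $(H-k,v)$.
\item At $(\alpha_0,1-\alpha_0)$, player $1$ is flexible and player $2$ demands $\beta$. The values are $(P,h)$.
\item If player $i$ has share $z$, his value is $Y_i=(N_i-\tau u(z))/\delta$ and his opponent $j$ has value $b$. Player $i$ is flexible with probability $\tau(b+c)/(N_j-\delta b)$ and otherwise demands $z$. Player $j$ is flexible with probability $r_j=(Y_i+c)/u(z)$. Otherwise he randomizes between $z$ and a second demand, which is $\beta$ if $j=2$ and $\alpha_0$ if $j=1$. He does so in such a way that player $i$ faces $L=\delta Y_i-k/(1-r_j)$ in (\ref{pay}).
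\item At every other status quo, the player with the larger share is flexible and has value $b$. His opponent $j$ demands $z$ and has value $N_j-k$.
\end{enumerate}

Item 4 is well defined. The first probability is in $(0,1)$ because $b+k<N_j$. Since $Y_i=h+O(\tau)$, the number $1-r_j$ is positive and of exact order $\sqrt\tau$. The required $L$ equals $h+O(\tau)$, so it exceeds $b=W_i(1-z)$. It is also below the value that the second demand leaves to player $i$, because
\[
\delta Y_1=P+(d-h+o(1))\tau<P=W_1(1-\beta),\qquad \delta Y_2=h+k-\tau u(z)<\delta h\le W_2(1-\alpha_0).
\]

With these values, $H_1=H$, $H_2=h$, $W_1(z)=W_1(\alpha_0)=N_1$, and $W_2(z)=W_2(\beta)=N_2$. At every other share $x>1/2$, we have $W_i(x)\le\tau+\delta b<h$. So $N_i$ is the maximum of $W_i$ on $[1/2,1]$, and every prescribed aggressive demand attains it. We now check incentives using (\ref{pay}).

In item 1, player $2$ obtains $h$ from $f$ and $N_2-k=h$ from his best demands. Player $1$ obtains $V^\circ$ from $f$. Committing gives him at most
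\[
(1-q)N_1+q\delta V^\circ-k=V^\circ+\big((1-q)d-qh+o(1)\big)\tau<V^\circ.
\]

In item 2, player $2$ obtains $v$ from both $f$ and $1/2$ by (\ref{B7}), and $\delta v-k$ from an aggressive demand. Player $1$ obtains $H-k$ from both $1/2$ and $z$, by the choice of $r$. Flexibility gives him $H-r(H-P)$. This is less than $H-k$ by (\ref{B8}), since $h/(h+d)>1/2$ and $3/(1+q)>2$.

In items 3 and 5, the flexible player would cause a conflict by committing. The committing player $j$ obtains $N_j-k\ge h$. This exceeds the utility of his status quo share, so he does not gain from flexibility.

In item 4, flexibility and the prescribed demands give $Y_i$ to player $i$ and $b$ to player $j$, by the choice of the probabilities and of $L$. Neither player's opponent demands $1/2$, so demanding $1/2$ is no better.

Hence the profile is an MPE. Its values and expected stage payoffs converge to $(h,h)$ uniformly over status quos, and its loss is $\ell(\alpha_0)=h-P=(1+o(1))\xi c$.

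\medskip
To finish, use Construction 2 when $(1+\zeta)\xi c\le\tau d$, and Construction 1 otherwise. These MPEs are asymptotically renegotiation proof, with loss at most $(1+\zeta+o(1))\min\{\tau d,\xi c\}$. As $q\downarrow d/(h+d)$, we have $\xi\downarrow\psi(d)$. Letting $q\downarrow d/(h+d)$ and $\zeta\downarrow0$ sufficiently slowly along the sequence gives asymptotically renegotiation proof MPEs with loss at most $(1+o(1))\ell^*$. \qed

\end{document}
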